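\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem 1}
\newtheorem*{theoremB}{Theorem 2}
\newtheorem*{theoremC}{Theorem 3}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Generalized Frobenius partitions and the Cauchy product]{Generalized Frobenius partitions, theta decompositions, and the Cauchy product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Rolen and Woodbury compute the generating functions of colored Frobenius partitions by a recursion for the theta decomposition of powers of the Jacobi theta function. We give a short proof of this recursion which uses no product formula for theta functions. The normalized Fourier coefficients of each power are visibly even and periodic, and the initial condition and both recursive steps are then instances of a single Cauchy product. We also shorten the proof that these generating functions are limits of area polynomials of Motzkin paths.
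\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about the partition function $p(n)$ starts from Euler's product
\[ \sum_{n=0}^\infty p(n)q^n=\frac1{(q;q)_\infty}=\frac{q^{\frac1{24}}}{\eta(\tau)},\qquad (x;q)_\infty:=\prod_{j=0}^\infty(1-xq^j). \]
Andrews \cite{Andrews} made this series the first member of a family $C\Phi_k(q)$, which counts Frobenius partitions in $k$ colors. Jiang, Rolen and Woodbury \cite{JRW}, building on work of Bringmann, Rolen and Woodbury \cite{BRW} and of Drake \cite{Drake}, enlarged the family and found a recursion that computes all of its members. The purpose of this paper is to give a simpler proof of that recursion, which is Theorem~2 below. The three theorems and the corollary in this introduction are due to these authors, and we keep the numbering of \cite{JRW}.

Throughout, $z,\tau\in\C$ with $\operatorname{Im}\tau>0$, and for real $x$ we write $q^x:=e^{2\pi ix\tau}$ and $\zeta^x:=e^{2\pi ixz}$. For $k\in\Z_{>0}$, put
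\[ \vartheta(z;\tau):=\sum_{x\in\frac12+\Z}e^{\pi ix^2\tau+2\pi ix\left(z+\frac12\right)},\qquad
F_k(z;\tau):=\left(\frac{-\vartheta\left(z+\frac12;\tau\right)}{q^{\frac1{12}}\eta(\tau)}\right)^k. \]

\begin{theoremA}
For $a\in\frac k2+\Z$ with $a\ge0$, the coefficient of $\zeta^a$ in $F_k(z;\tau)$ is the generating function $C\Psi_{k,a}(q)$ of the $(k,a)$-colored F-partitions of Definition~\ref{def:frob}. The case $a=\frac k2$ gives $C\Phi_k(q)$.
\end{theoremA}

Explicit formulas for these series are the usual starting point for proving congruences. For particular $k$ they have been obtained by $q$-series manipulations \cite{Andrews}, by modular forms \cite{CWY}, and by exact covering systems \cite{CGT}. The recursion treats every $k$. It is expressed through
\[ \vartheta_{m,a}(z;\tau):=\sum_{j\in\Z}q^{\frac{(2mj+a)^2}{4m}}\zeta^{2mj+a},\qquad \theta_{m,a}(\tau):=\vartheta_{m,a}(0;\tau). \]
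We usually omit the argument of a function of $\tau$ alone.

\begin{theoremB}
Define functions $h_{m,a}$ by the following rules, in which $\ell\in\Z_{>0}$:
\begin{align}
h_{1,b}&:=\theta_{1,b+1},\label{eq:base}\\
\begin{split}
h_{\ell+1,b}&:=h_{1,b}\,\theta_{\ell(\ell+1),b\ell}\,h_{\ell,0}+h_{1,b-\ell}\,\theta_{\ell(\ell+1),b\ell-\ell(\ell+1)}\,h_{\ell,\ell}\\
&\qquad+\sum_{c=1}^{\ell-1}h_{1,b-c}\big(\theta_{\ell(\ell+1),b\ell-c(\ell+1)}+\theta_{\ell(\ell+1),b\ell+c(\ell+1)}\big)h_{\ell,c},
\end{split}\label{eq:two}\\
h_{\ell+\frac12,b+\frac12}&:=\sum_{c=0}^{2\ell-1}h_{\ell,c}\,\theta_{\ell(2\ell+1),c(2\ell+1)-\ell(2b+1)}.\label{eq:one}
\end{align}
Here $b\in\Z$, with $0\le b\le\ell+1$ in \eqref{eq:two} and $0\le b\le\ell$ in \eqref{eq:one}. For $m<a\le2m$ put $h_{m,a}:=h_{m,2m-a}$. Then for every $\ell\in\Z_{>0}$ and $\delta\in\{0,1\}$ we have
\begin{equation}\label{eq:main}
(-1)^\delta\vartheta\Big(z+\frac12;\tau\Big)^{2\ell+\delta}=\sum_{b=0}^{2\ell+\delta-1}h_{\ell+\frac\delta2,b+\frac\delta2}(\tau)\,\vartheta_{\ell+\frac\delta2,b+\frac\delta2}(z;\tau).
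\end{equation}
If $h_{m,a}$ is extended to have period $2m$ in $a$, then \eqref{eq:two} and \eqref{eq:one} hold for all $b\in\Z$.
\end{theoremB}

\begin{corollary}
Up to a power of $q$, each Fourier coefficient of $\vartheta(z+\frac12;\tau)^k$ is a finite linear combination of products and quotients of eta functions and Klein forms. In particular, Theorem~2 computes every $C\Psi_{k,a}(q)$ in terms of $q$-Pochhammer symbols.
\end{corollary}

The proof of Theorem~2 in \cite{BRW,JRW} rests on three formulas for a product of two theta functions. Each comes from changing variables in a double sum and splitting the resulting lattice into cosets. The formulas are inserted into an induction, and the terms belonging to each $\vartheta_{m,b}$ are collected. As noted there, the product formulas are relatives of Schr\"oter's formula and of its extension by Cao \cite{Cao}. Chern and Tang \cite[Section~3]{CT} also expand theta powers by Schr\"oter's formula, together with a generalization due to Mc~Laughlin. Sauloy and Zhang \cite[Proposition~3]{SZ} prove, in another normalization, the recursion that raises the exponent by one. They too first expand a product of two theta functions, in their case with a Borel-type operator, and then regroup it into theta functions of the next index.

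All of these arguments must reassemble a product into the functions $\vartheta_{m,b}(z;\tau)$. Our observation is that this step can be omitted. The normalized Fourier coefficients of every power of $\vartheta(z+\frac12;\tau)$ are periodic, so a theta decomposition exists from the outset. It remains to compute a single coefficient of a product, and that is a sum over one variable. Section~\ref{sec:proofs} carries this out using only the series defining the theta functions.

\begin{remark}
The ingredients are classical. The periodicity is the one behind the theta decomposition of Eichler and Zagier \cite[\S5]{EZ}; for $F_k$ see also \cite{CZ} and \cite[(1.16)]{Chen}. In \cite{JRW}, the $h_{m,a}$ are identified with normalized Fourier coefficients after Theorem~2 has been proved, in order to deduce the corollary. The square that we complete also underlies Schr\"oter's formula. The simplification comes from using the periodicity first.
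\end{remark}

The last theorem describes $C\Psi_{k,a}$ by lattice paths. Its case $a=0$ goes back to Drake \cite{Drake}.

\begin{definition}
Let $a\in\frac k2+\Z$ with $a\ge0$. A \emph{$(k,a)$-Motzkin path of length $L$} runs from $(0,0)$ to $(L,a(L-1))$ and stays weakly above the $x$-axis. Each of its steps carries a set of colors $T\subseteq\{1,\dots,k\}$ and equals $(1,a-\frac k2+\#T)$.
\end{definition}

Writing $a_M(w)$ for the area under a path $w$, set
\begin{equation}\label{eq:CM}
CM_{k,a}^{2n+1}(q):=\sum_w q^{\frac k2n(n+1)+an(2n+1)-a_M(w)},
\end{equation}
where $w$ runs over the $(k,a)$-Motzkin paths of length $2n+1$.

\begin{theoremC}
Coefficientwise, $\lim\limits_{n\to\infty}CM_{k,a}^{2n+1}(q)=C\Psi_{k,a}(q)$.
\end{theoremC}

In Section~\ref{sec:motzkin} we show that $CM_{k,a}^{2n+1}$ and $C\Psi_{k,a}$ agree through the coefficient of $q^n$.

\begin{remark}
We have made three small corrections to the arXiv version of \cite{JRW}. We allow $b=\ell+1$ in \eqref{eq:two}, as the examples there do. We count the empty array in Definition~\ref{def:frob}, so that $C\Phi_k$ has constant term $1$. Finally, we restore two minus signs in the product \eqref{eq:thetaprod} and adjust its expression by Klein forms accordingly.
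\end{remark}

\section{Combinatorics}

A \emph{colored integer} is a nonnegative integer together with a color from $\{1,\dots,k\}$. Colored integers are ordered first by value and then by color.

\begin{definition}\label{def:frob}
Let $a\in\frac k2+\Z$ with $a\ge0$. A \emph{$(k,a)$-colored F-partition} is an array
\[ \begin{pmatrix}a_1&a_2&\cdots&a_r\\ b_1&b_2&\cdots&b_s\end{pmatrix},\qquad r-s=a-\frac k2, \]
whose rows are strictly decreasing, possibly empty, sequences of colored integers. Its \emph{weight} is $r+\sum a_i+\sum b_j$, and $C\Psi_{k,a}(q)$ is the sum of $q^{\mathrm{weight}}$ over all such arrays.
\end{definition}

For $a=\frac k2$ the rows have equal length, and these are the arrays counted by $C\Phi_k$. For completeness we recall the proof of Theorem~1 from \cite{JRW}, which is an instance of Andrews' General Principle \cite{Andrews}.

\begin{proof}[Proof of Theorem~1]
By the triple product identity \eqref{eq:JTP} below,
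\[ F_k(z;\tau)=\zeta^{\frac k2}\prod_{j=0}^\infty(1+\zeta q^{j+1})^k(1+\zeta^{-1}q^j)^k. \]
A row is just a finite set of colored integers. For each color, let one factor $1+\zeta q^{j+1}$ record whether $j$ occurs in that color in the top row, and let one factor $1+\zeta^{-1}q^j$ do the same for the bottom row. A pair of rows then contributes $\zeta^{\frac k2+r-s}q^{\mathrm{weight}}$.
\end{proof}

\section{Background on theta functions}

\subsection{The Jacobi theta function}
Since $e^{2\pi ix}=-1$ for $x\in\frac12+\Z$, we have
\begin{equation}\label{eq:Theta}
\Theta:=-\vartheta\Big(z+\frac12;\tau\Big)=\sum_{x\in\frac12+\Z}q^{\frac{x^2}2}\zeta^x.
\end{equation}
This series converges absolutely, so its powers may be expanded and rearranged freely. Shifting or negating the summation index in $\theta_{m,a}$ gives
\begin{equation}\label{eq:thetasym}
\theta_{m,a+2m}=\theta_{m,a}=\theta_{m,-a}.
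\end{equation}
The proof of Theorem~2 needs nothing further. Theorem~1 and the corollary also use Jacobi's triple product identity \cite[p.~35, Entry~19]{Berndt},
\begin{equation}\label{eq:JTP}
q^{-\frac18}\zeta^{-\frac12}\Theta=\sum_{j\in\Z}q^{\frac{j(j+1)}2}\zeta^j=(q;q)_\infty(-\zeta q;q)_\infty(-\zeta^{-1};q)_\infty.
\end{equation}

\subsection{Klein forms}
For rational $0<\alpha<1$, we normalize the Klein forms of \cite{KL} as
\begin{equation}\label{eq:Klein}
t_\alpha(\tau):=-q^{\frac{\alpha(\alpha-1)}2}\frac{(q^\alpha;q)_\infty(q^{1-\alpha};q)_\infty}{(q;q)_\infty^2}.
\end{equation}
The function called $t_{\alpha,0}$ in \cite{JRW} is $q^{\frac1{12}}t_\alpha$.

\section{Proof of Theorem~2 and its Corollary}\label{sec:proofs}

\subsection{Preliminary results}
For $m\in\frac12\Z_{>0}$ and $a\in m+\Z$, define $g_{m,a}(\tau)$ by the Fourier expansion
\begin{equation}\label{eq:g}
\Theta^{2m}=\sum_{a\in m+\Z}g_{m,a}\,q^{\frac{a^2}{4m}}\zeta^a.
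\end{equation}
Thus $g_{\frac12,a}=1$ by \eqref{eq:Theta}. We will show that $h_{m,a}=g_{m,a}$.

\begin{lemma}\label{lem:sym}
We have $g_{m,a+2m}=g_{m,a}=g_{m,-a}$.
\end{lemma}

\begin{proof}
If $x_1,\dots,x_{2m}$ have sum $a$ and mean $\bar x$, then $\frac12\sum x_i^2-\frac{a^2}{4m}=\frac12\sum(x_i-\bar x)^2$. Multiplying out $\Theta^{2m}$ therefore gives
\[ g_{m,a}=\sum_{\substack{x_1,\dots,x_{2m}\in\frac12+\Z\\ x_1+\dots+x_{2m}=a}}q^{\frac12\sum(x_i-\bar x)^2}. \]
The exponent is unchanged when every $x_i$ is increased by $1$, and when every $x_i$ is negated. These bijections replace $a$ by $a+2m$ and by $-a$, respectively.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $m,n\in\frac12\Z_{>0}$, and suppose that $r:=m/n$ is an integer. For every $b\in m+n+\Z$,
\[ g_{m+n,b}=\sum_{c\bmod 2m}g_{m,c}\,g_{n,b-c}\,\theta_{(r+1)m,\,(r+1)c-rb}, \]
where $c$ runs over any set of representatives of $m+\Z$ modulo $2m$.
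\end{lemma}

\begin{proof}
Compare the coefficients of $\zeta^b$ in $\Theta^{2m+2n}=\Theta^{2m}\,\Theta^{2n}$. Since
\[ \frac{c^2}{4m}+\frac{(b-c)^2}{4n}-\frac{b^2}{4(m+n)}=\frac{\big((r+1)c-rb\big)^2}{4(r+1)m}, \]
the result is
\[ g_{m+n,b}=\sum_{c\in m+\Z}g_{m,c}\,g_{n,b-c}\,q^{\frac{((r+1)c-rb)^2}{4(r+1)m}}. \]
As $2n$ divides $2m$, Lemma~\ref{lem:sym} shows that $g_{m,c}\,g_{n,b-c}$ is constant on each class $c+2m\Z$. The powers of $q$ belonging to that class add up to $\theta_{(r+1)m,\,(r+1)c-rb}$ by definition.
\end{proof}

\subsection{Proof of Theorem~2}
We check that the $g_{m,a}$ obey the rules defining the $h_{m,a}$. The rule $g_{m,a}=g_{m,2m-a}$ follows from Lemma~\ref{lem:sym}. The other three are cases of Lemma~\ref{lem:cauchy}, and hold for all $b\in\Z$.

\begin{itemize}
\item[(i)] Take $m=n=\frac12$. The only term, $c=\frac12$, gives $g_{1,b}=\theta_{1,1-b}=\theta_{1,b+1}$. This is \eqref{eq:base}.
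\item[(ii)] Take $m=\ell$ and $n=\frac12$, so that $r=2\ell$, and write $b+\frac12$ for $b$. This is \eqref{eq:one}.
\item[(iii)] Take $m=\ell$ and $n=1$, so that $r=\ell$. By \eqref{eq:thetasym},
\[ g_{\ell+1,b}=\sum_{-\ell<c\le\ell}g_{1,b-c}\,\theta_{\ell(\ell+1),b\ell-c(\ell+1)}\,g_{\ell,c}. \]
For $0<c<\ell$, combine the terms $c$ and $-c$, using $g_{\ell,-c}=g_{\ell,c}$ and $g_{1,b+c}=g_{1,b-c}$. This is \eqref{eq:two}.
\end{itemize}

The rules determine the $h_{m,a}$, so $h_{m,a}=g_{m,a}$. By Lemma~\ref{lem:sym}, grouping the terms of \eqref{eq:g} according to $a$ modulo $2m$ gives
\[ \Theta^{2m}=\sum_{a\bmod 2m}g_{m,a}(\tau)\,\vartheta_{m,a}(z;\tau). \]
For $m=\ell+\frac\delta2$ this is \eqref{eq:main}.\qed

\begin{remark}
The passage from an odd power to the next even power, recorded after Theorem~2 in \cite{JRW}, is the case $m=\ell+\frac12$, $n=\frac12$ of Lemma~\ref{lem:cauchy}.
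\end{remark}

\subsection{Proof of the Corollary}
The coefficient of $\zeta^a$ in $\vartheta(z+\frac12;\tau)^k$ is $(-1)^kq^{\frac{a^2}{2k}}g_{\frac k2,a}$. Hence, by Theorem~1,
\begin{equation}\label{eq:CPsi}
C\Psi_{k,a}(q)=\frac{q^{\frac{a^2}{2k}-\frac k8}}{(q;q)_\infty^k}\,g_{\frac k2,a}.
\end{equation}
Now $g_{\frac12,a}=1$, and for $k\ge2$ Theorem~2 writes $g_{\frac k2,a}$ as a polynomial in functions $\theta_{M,A}$ with $M,A\in\Z$. By \eqref{eq:thetasym} we may assume $0\le A\le M$. Replacing $(q,\zeta)$ by $(q^{2M},q^{A-M})$ in \eqref{eq:JTP} gives
\begin{equation}\label{eq:thetaprod}
\theta_{M,A}=q^{\frac{A^2}{4M}}(q^{2M};q^{2M})_\infty(-q^{M+A};q^{2M})_\infty(-q^{M-A};q^{2M})_\infty.
\end{equation}
This proves the second assertion. For the first, put $\alpha:=\frac{M+A}{2M}$. The identities $(-x;q)_\infty(x;q)_\infty=(x^2;q^2)_\infty$ and $(-1;q)_\infty=2(-q;q)_\infty$ turn \eqref{eq:thetaprod} into
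\[ \theta_{M,A}=\frac{\eta(4M\tau)^2}{\eta(2M\tau)}\cdot\frac{t_\alpha(4M\tau)}{t_\alpha(2M\tau)}\quad(0\le A<M),\qquad
\theta_{M,M}=2\,\frac{\eta(4M\tau)^2}{\eta(2M\tau)}, \]
as required.\qed

\section{Special cases}

\subsection{Adding one color at a time}
Apply Lemma~\ref{lem:cauchy} with $m=\frac j2$, $n=\frac12$ and $c=\frac j2+d_j$, successively for $j=k-1,\dots,1$. With $d_k:=a-\frac k2$, equation \eqref{eq:CPsi} becomes
\[ C\Psi_{k,a}(q)=\frac{q^{\frac{a^2}{2k}-\frac k8}}{(q;q)_\infty^k}\sum_{\substack{d_1,\dots,d_{k-1}\in\Z\\0\le d_j<j}}\ \prod_{j=1}^{k-1}\theta_{\frac{j(j+1)}2,\,(j+1)d_j-jd_{j+1}}. \]
Compare the expansions of theta powers in \cite[Section~3]{CT}.

\subsection{The cases of $C\Phi_3$ and $C\Phi_6$}
From \eqref{eq:base} and \eqref{eq:one} we have
\[ g_{\frac32,\frac32}=\theta_{1,0}\theta_{3,0}+\theta_{1,1}\theta_{3,3},\qquad g_{\frac32,\frac12}=\theta_{1,0}\theta_{3,2}+\theta_{1,1}\theta_{3,1}. \]
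The first of these is Andrews' formula for $(q;q)_\infty^3C\Phi_3(q)$. Lemma~\ref{lem:cauchy} with $m=n$ doubles the number of colors in one step. For $m=n=\frac32$ and $b=3$ it gives
\[ (q;q)_\infty^6\,C\Phi_6(q)=\theta_{3,0}\big(\theta_{1,0}\theta_{3,0}+\theta_{1,1}\theta_{3,3}\big)^2+2\theta_{3,2}\big(\theta_{1,0}\theta_{3,2}+\theta_{1,1}\theta_{3,1}\big)^2. \]

\section{Proof of Theorem~3}\label{sec:motzkin}

We use the correspondence between paths and arrays from \cite{Drake,JRW}. We apply it directly to Definition~\ref{def:frob}, so that no second definition of F-partitions is needed, and we compute the area by one summation in place of a dissection into polygons.

Fix $n\ge1$ and number the steps of a path by $i=-n,\dots,n$. Any sets $T_{-n},\dots,T_n\subseteq\{1,\dots,k\}$ determine a path $w$ starting at the origin, whose step $i$ rises by $y_i:=a-\frac k2+\#T_i$. They also determine an array, as follows.
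\begin{itemize}
\item[(i)] For $1\le i\le n$, put $i-1$ in the top row in each color missing from $T_{-i}$.
\item[(ii)] For $0\le i\le n$, put $i$ in the bottom row in each color belonging to $T_i$.
\end{itemize}
Every pair of rows with top entries less than $n$ and bottom entries at most $n$ arises exactly once. This includes every pair of weight at most $n$. If the rows have lengths $r$ and $s$, then $\sum\#T_i=nk-r+s$, and so
\[ \sum_iy_i=2na+\Big(a-\frac k2\Big)-(r-s). \]
Hence $w$ ends at $(2n+1,2na)$ exactly when the array is a $(k,a)$-colored F-partition. Assume this from now on.

The rise $y_i$ adds $\frac12y_i$ to the signed area under step $i$, and $y_i$ to that under each of the $n-i$ later steps. Since $\sum_iy_i=2na$ and $\sum_ii=0$, the signed area under $w$ is
\[ \sum_i\Big(n+\frac12-i\Big)y_i=an(2n+1)-\sum_ii\,\#T_i. \]
If $w$ is a Motzkin path, its exponent in \eqref{eq:CM} is therefore
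\[ \frac k2n(n+1)+\sum_{i=-n}^ni\,\#T_i=\sum_{i=1}^ni\,(k-\#T_{-i})+\sum_{i=0}^ni\,\#T_i, \]
which is the weight of the array.

It remains to see that $w$ stays weakly above the $x$-axis whenever the array has weight at most $n$. Let $1\le t\le n$. Each color missing from one of the first $t$ steps, or present in one of the last $t$ steps, adds at least $n+1-t$ to the weight. As $t(n+1-t)\ge n$, this happens at most $t$ times. The heights of $w$ at $x=t$ and at $x=2n+1-t$ are thus at least
\[ t\Big(a+\frac k2\Big)-t\qquad\text{and}\qquad 2na-t\Big(a-\frac k2\Big)-t, \]
respectively. The first bound is nonnegative because $a+\frac k2$ is a positive integer, and the second exceeds the first by $2a(n-t)\ge0$. The two remaining vertices have heights $0$ and $2na$.

So for each $N\le n$, the Motzkin paths with exponent $N$ in \eqref{eq:CM} correspond bijectively to the $(k,a)$-colored F-partitions of weight $N$. That is,
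\[ CM_{k,a}^{2n+1}(q)=C\Psi_{k,a}(q)+O\big(q^{n+1}\big), \]
and Theorem~3 follows.\qed

\end{document}
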